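# Heterogeneity-stabilized homogeneous states at almost every driving frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial heterogeneity can protect the homogeneous state of a driven medium against parametric instability. So far, this protection has been obtained in frequency windows associated with band gaps, and these windows close as the heterogeneity weakens. Here we prove that, in a driven pendulum array, arbitrarily weak heterogeneity can stabilize the homogeneous state at almost every driving frequency. We construct an explicit length profile, with unchanged mean and deviations of at most $\varepsilon$, whose instability threshold is at least of order $\varepsilon^2/\log^3(1/\varepsilon)$ on any prescribed fraction of a frequency interval. This bound accounts for all combination resonances, does not deteriorate with system size or vanishing damping, and tolerates small fabrication errors. A refinement of the profile leaves only a zero-dimensional set of frequencies unprotected. We also prove that no profile can achieve a broadband threshold of order larger than $\varepsilon^2$, so the construction is optimal up to the logarithmic factor.

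---

Parametric resonance is difficult to avoid in large, weakly damped media. Their natural frequencies fill whole intervals, and a drive at twice any of these frequencies causes an instability at an amplitude proportional to the damping. Nicolaou, Case, van der Wee, Driscoll and Motter [1] showed that static heterogeneity can raise this threshold while preserving the homogeneous state and the average system parameters. They called the outcome heterogeneity-stabilized homogeneous states (HSHS), demonstrated it numerically in pendulum arrays and experimentally in Faraday waves, and traced it to the opening of a band gap.

That mechanism has two limitations. First, a weak heterogeneity of fixed period protects only narrow frequency windows, so the driving frequency must be known in advance. Second, heterogeneity lets the drive excite pairs of different modes, and this coresonance can occur inside the gap itself [2]. Later studies have examined localized states in these arrays [3], stabilization by disorder in autonomous networks [4], and the suppression of parametric instabilities by reshaping the drive [5]. Graded and disordered metamaterials are known to have widened gaps [6]. To our knowledge, it has remained open whether one weak, static heterogeneity can suppress parametric instability at nearly all frequencies, and at what amplitudes.

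We answer both questions for the pendulum array of ref. [1]. The approach is to compress the whole spectrum into bands so thin that even their pairwise sums miss most frequencies. Joining blocks whose gaps cover the frequency axis is an idea due to Avila [7], and sums of the resulting thin spectra were studied in refs. [8,9]. We combine these ideas with Krein's principle that only sum resonances destabilize [10]. The new steps are a construction whose period is controlled in terms of the heterogeneity, and a non-perturbative bound on the total width of all resonances. Together, they reach the largest possible broadband threshold up to a logarithmic factor.

## Results

### Defining a damping-independent threshold

Consider pendula of lengths $L_j$, coupled to their neighbors by springs and vibrated vertically with amplitude $a_d$ and frequency $\omega_d$. We choose units in which the mass, the spring constant and the mean length equal one. In the variables $x_j=L_j\theta_j$, the equations of ref. [1], linearized about the homogeneous state $\theta_j=0$, are

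$$
\ddot x+\eta\dot x+\left[H-a_d\omega_d^2\cos(\omega_dt)\,V\right]x=0,\qquad H=\Lambda+gV. \tag{1}
$$

Here $\eta>0$ is the damping, $g>0$ is gravity, $V=\operatorname{diag}(1/L_j)$, and $(\Lambda x)_j=2x_j-x_{j+1}-x_{j-1}$. The natural frequencies form the set $\Sigma=\sqrt{\operatorname{spec}H}$.

The instability boundary $a_d^*(\omega_d,\eta)$ is the infimum of the amplitudes at which Eq. (1) is not exponentially stable in $\ell^2$. Below it, the homogeneous state of the nonlinear array is locally asymptotically stable, because the omitted terms are cubic on $\ell^2$. To separate the effect of heterogeneity from that of dissipation, we define

$$
a_0(\omega_d)=\inf_{\eta>0}a_d^*(\omega_d,\eta). \tag{2}
$$

Amplitudes below $a_0$ are safe however weak the damping is.

### Stabilizing nearly all frequencies with weak heterogeneity

Our unit cell is a sequence of about $1/\varepsilon$ sinusoidal gratings of increasing wavenumber, followed by three segments that reflect waves at the center and edges of the band. It depends only on $\varepsilon$ and $g$.

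**Result 1.** *Fix $g>0$ and a compact interval $J\subset(0,\infty)$. There is a constant $c>0$ such that the following holds for all sufficiently small $\varepsilon$. The profile constructed in "Methods" has mean one, satisfies $|L_j-1|\le\varepsilon$, and has a period $p$ of order $\varepsilon^{-2}\log(1/\varepsilon)$. For every $\delta\in[\varepsilon^2,1]$, there is a set $\mathcal E$ of Lebesgue measure at most $\delta$ such that*

$$
a_0(\omega_d)\ \ge\ \frac{c\,\delta\,\varepsilon^2}{\log^3(1/\varepsilon)}\qquad\text{for all }\omega_d\in J\setminus\mathcal E. \tag{3}
$$

*The bound holds, with the same $\mathcal E$, for the infinite array and for every ring made of whole cells. It persists under arbitrary errors in the lengths of size up to $c\,\delta\,\varepsilon^4/\log^2(1/\varepsilon)$.*

The spectrum of this array consists of $p$ very thin bands. Instability requires a multiple of $\omega_d$ to lie close to one of the $p^2$ sums of two band frequencies. Assigning a width of order $a_d$ to each resonance would guarantee stability only for $a_d\lesssim p^{-2}$, which is roughly $\varepsilon^4$. However, $V$ is nearly a multiple of the identity, so most pairs of modes are only weakly coupled by the drive. We prove that the average width is at most of order $a_d\log^2(1/\varepsilon)/p$, which gives Eq. (3).

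The unprotected frequencies can be reduced to a null set by using a limit-periodic profile, that is, a uniform limit of periodic ones.

**Result 2.** *Arbitrarily close to the profile of Result 1, there is a limit-periodic profile of mean one for which the infinite array has $a_0(\omega_d)>0$ at every $\omega_d>0$ outside a relatively closed set of Hausdorff dimension zero.*

Because Result 1 tolerates errors, one array can have both properties. Arbitrarily weak profiles with a zero-dimensional exceptional set also exist for Eq. (1) on the cubic lattice in any dimension (see "Methods").

### Bounding what any heterogeneity can achieve

We measure a general profile by the heterogeneity magnitude used in ref. [1],

$$
\Delta^2=\liminf_{N\to\infty}\frac1N\sum_{j=1}^N(L_j-1)^2 .
$$

**Result 3.** *Let $J$ be a compact interval on which $g<\omega_d^2/4<g+4$ and $9\omega_d^2/4>4+2g$. There is a constant $C$, depending only on $g$ and $J$, such that every infinite array with $1/2\le L_j\le2$ satisfies*

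$$
\min\{a_d^*(\omega_d,\eta),1\}\le C\left[\operatorname{dist}(\omega_d^2/4,\operatorname{spec}H)+\eta\right],\qquad \omega_d\in J, \tag{4}
$$

$$
\int_J\min\{a_d^*(\omega_d,\eta),1\}\,d\omega_d\le C(\Delta^2+\eta). \tag{5}
$$

The first condition on $J$ places it in the subharmonic band of the uniform array. The second follows from the first when $g\ge4/7$, and in particular for the value $g=1$ used in refs. [2,3].

Equation (5) bounds the area below the instability boundary. If $|L_j-1|\le\varepsilon$ with $\varepsilon$ small, and $a_0\ge a$ on half of $J$, then $a\le2C\varepsilon^2/|J|$. The exponent 2 in Eq. (3) is therefore optimal.

Equation (4) allows a comparison with the designs of ref. [1] in the infinite-size limit. The spectrum of the alternating array has one gap and covers $[g,g+4]$ except for a set of measure $O(\Delta)$. The random array almost surely contains arbitrarily long, nearly alternating stretches, so its spectrum contains that of an alternating array. On an interval $J$ as in Result 3, we thus have:

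| Length profile | Frequencies with $a_0>0$ |
|---|---|
| Uniform | None |
| Alternating or random, as in ref. [1] | A set of measure $O(\Delta)$ |
| Result 1 | All but a set of measure $\delta$, with the bound (3) |
| Result 2 | All but a set of dimension zero |

## Discussion

HSHS need not be a narrow-band effect. Weakening the heterogeneity reduces the area that can be stabilized, but it does not restrict the range of frequencies over which that area can be spread. Outside $\mathcal E$, on the intervals of Result 3, the threshold exceeds that of the infinite uniform array by a factor of at least $c\delta\varepsilon^2/[\eta\log^3(1/\varepsilon)]$. This factor diverges as the damping vanishes.

The results are asymptotic, and we have not optimized the constants. The gain is guaranteed for long arrays with $\eta\ll\delta\varepsilon^2/\log^3(1/\varepsilon)$, and we make no claim about the 32-pendulum examples of ref. [1]. The stability is local, so finite perturbations may still excite localized states [1,3]. Whether the logarithm in Eq. (3) can be removed remains open. So does the extension to Faraday waves, whose natural frequencies are neither bounded nor separated from zero.

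## Methods

We write $\omega=\omega_d$ and $F=a_d\omega^2$. The positive constants $c$ and $C$ depend only on $g$ and $J$ and may change between occurrences. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means that $X\lesssim Y$ and $Y\lesssim X$. We use standard facts on periodic Jacobi matrices from Chapter 5 of ref. [11].

### Construction of the length profile.

Let $b>0$ be small and put $\mathcal L=\log(1/b)$. We construct a periodic sequence $W$ with $|W_j|\le Cb$, using only absolute constants, and set

$$
1/L_j=v+W_j/g,\qquad\text{so that}\qquad H=\Lambda+W+gv. \tag{6}
$$

By monotonicity, some $v$ with $|v-1|\le\|W\|/g$ makes the mean length one. Taking $b$ to be a small $g$-dependent multiple of $\varepsilon$ ensures $|L_j-1|\le\varepsilon$.

*A single grating.* Consider $(\Lambda+W)\psi=\lambda\psi$ on $\ell$ consecutive sites with

$$
W_j=4b\sin q\,\sin(2qj),\qquad \lambda=2-2\cos q+e,\qquad 0<q<\pi .
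$$

We claim that, for a small absolute constant $c_0$, the transfer matrix across these sites has norm at least $cb\,\mathrm e^{cb\ell}$ whenever

$$
|\sin2q|\ge b/c_0\qquad\text{and}\qquad |e|\le c_0b\sin q. \tag{7}
$$

For real $\psi$, define the Prüfer amplitude $Z_j\in\mathbb C$ by $\psi_j=\operatorname{Re}(Z_j\mathrm e^{\mathrm iqj})$ and $\psi_{j-1}=\operatorname{Re}(Z_j\mathrm e^{\mathrm iq(j-1)})$. The equation becomes

$$
Z_{j+1}-Z_j=-\frac{\mathrm i(W_j-e)}{2\sin q}\left(Z_j+\bar Z_j\mathrm e^{-2\mathrm iqj}\right).
$$

The right side has modulus at most $5b|Z_j|$ and equals

$$
-b\bar Z_j-2\mathrm ib\sin(2qj)Z_j+b\,\mathrm e^{-4\mathrm iqj}\bar Z_j+O(c_0b|Z_j|).
$$

All partial sums of $\sin(2qj)$ and $\mathrm e^{-4\mathrm iqj}$ are bounded by $2/|\sin2q|\le2c_0/b$.

Fix a small absolute $\tau$, set $c_0=\tau^2$, and group the sites into blocks of length $\lceil\tau/b\rceil$. With $t=b\lceil\tau/b\rceil\in[\tau,2\tau]$, each block acts as

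$$
Z\mapsto Z-t\bar Z+O(\tau^2|Z|).
$$

For small $\tau$, the error is at most $t|Z|/10$. The cone $|\operatorname{Re}Z|\le|\operatorname{Im}Z|$ is then invariant, and within it each block multiplies $|\operatorname{Im}Z|$ by at least $1+t/2$. The norm of $(\psi_j,\psi_{j-1})$ lies between $c|Z_j|\sin q$ and $\sqrt2|Z_j|$. Since $\sin q\ge b/2$, the claim follows.

*The unit cell.* Include one grating of even length $\ell$ for each $q\in(c_0b/4)\mathbb Z\cap(0,\pi)$ with $|\sin2q|\ge b/c_0$. There are $\asymp1/b$ gratings. After each one, add a site whose value cancels the sum of $W$ over that grating. This value has modulus at most $4b$.

If $\lambda=2-2\cos q'$ with $|\sin2q'|\ge2b/c_0$, the grid point nearest to $q'$ satisfies Eq. (7). Every other real $\lambda$ falls into one of three cases, for an absolute constant $C_1$. We add one segment of length $\ell$ for each case:

- For $|\lambda-2|\le C_1b$, take $W_j=2C_1b(-1)^j$. The two-step transfer matrix has trace $(\lambda-2)^2-4C_1^2b^2-2\le-2-3C_1^2b^2$.
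- For $\lambda\le C_1b^2$, take $W_j=2C_1b^2$. The one-step trace is at least $2+C_1b^2$.
- For $\lambda\ge4-C_1b^2$, take $W_j=-2C_1b^2$. The one-step trace is at most $-2-C_1b^2$.

In each case, the transfer matrix across the segment has norm at least $\mathrm e^{cb\ell}$. Choose $\ell=2\lceil C_2\mathcal L/b\rceil$ with $C_2$ large. Then, for every real $\lambda$, some segment has a transfer matrix of norm at least $b^{-10}$. Repeating the cell defines $W$, with period

$$
p\asymp b^{-2}\mathcal L .
$$

Below we write $s=1/p$.

*Band widths.* As in ref. [7], large transfer matrices force thin bands. Inside a band, take a Bloch solution $\psi_{j+p}=\mathrm e^{\mathrm i\vartheta}\psi_j$, normalized over one cell. The Hellmann–Feynman formula gives $|d\lambda/d\vartheta|=2|\operatorname{Im}(\psi_{j+1}\bar\psi_j)|$. This equals $|\det\Phi_j|$, where $\Phi_j$ has as columns $(\psi_{j+1},\psi_j)$ and its complex conjugate.

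Every transfer matrix has the form $\Phi_j\Phi_{j'}^{-1}$, and $\|\Phi_j\|^2\le2$. Hence $b^{-10}\le2/|d\lambda/d\vartheta|$. Each of the $p$ bands therefore has width at most $2\pi b^{10}\le p^{-4}$.

### Counting nearby bands.

Let $H_0$ be the matrix $H$ on a ring of $p$ sites. It has one eigenvalue $\Omega^2$ in each band. Let $\mathcal B$ be the list of these $p$ frequencies $\Omega>0$. For $\alpha\in s\mathbb Z$, let $N_\alpha$ be the number of them in $[\alpha,\alpha+s)$. We prove that

$$
\sum_\alpha N_\alpha^2\lesssim p\mathcal L. \tag{8}
$$

The partial sums of $W$, with the two constant segments omitted, form a periodic sequence $\xi$ with $|\xi_j|\lesssim b$. Thus $W_j=\xi_j-\xi_{j-1}+O(b^2)$. Summation by parts and the Cauchy–Schwarz inequality give

$$
|\langle\psi,W\psi\rangle|\le Cb\,\langle\psi,\Lambda\psi\rangle^{1/2}\langle\psi,(4-\Lambda)\psi\rangle^{1/2}+Cb^2\|\psi\|^2 .
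$$

Consequently,

$$
\Lambda+W\ge\tfrac12\Lambda-Cb^2,\qquad 4-\Lambda-W\ge\tfrac12(4-\Lambda)-Cb^2 .
$$

Let $\mathfrak m$ and $\mathfrak m_0$ be the density-of-states measures of $\Lambda+W$ and $\Lambda$, and put $D(x)=\min(x,4-x)$. The min–max principle on large rings shows that $D\ge-Cb^2$ on the support of $\mathfrak m$, and that

$$
\mathfrak m\{D\le t\}\lesssim\sqrt t\qquad(t\ge b^2).
$$

The function $\gamma_0(z)=\int\log|z-x|\,d\mathfrak m_0(x)$ equals $|\operatorname{Im}q|$ when $z=2-2\cos q$. Since $s\lesssim b^2$, we have $\gamma_0(x+\mathrm is)\lesssim b$ where $|D(x)|\lesssim b^2$. Where $D(x)\ge b^2$, we have $\gamma_0(x+\mathrm is)\lesssim s/\sqrt{D(x)}$. Summing over dyadic ranges of $D$ gives

$$
\int\gamma_0(x+\mathrm is)\,d\mathfrak m(x)\lesssim b^2+s\mathcal L\lesssim\mathcal L/p .
$$

The measure $\mathfrak n=\mathfrak m-\mathfrak m_0$ has total mass zero, so

$$
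\iint\log|x-x'+\mathrm is|\,d\mathfrak n\,d\mathfrak n=-\int_0^\infty\mathrm e^{-su}|\hat{\mathfrak n}(u)|^2\,\frac{du}{u}\le0 .
$$

The Thouless formula for periodic operators states that $\int\log|x-x'|\,d\mathfrak m(x')=0$ for $x$ in the spectrum [11]. Expanding $\mathfrak n$, using $\gamma_0\ge0$, and subtracting this identity yields

$$
\frac12\iint\log\left(1+\frac{s^2}{(x-x')^2}\right)d\mathfrak m\,d\mathfrak m\le2\int\gamma_0(x+\mathrm is)\,d\mathfrak m\lesssim\frac{\mathcal L}{p}.
$$

Each band has mass $1/p$ and width less than $s$. Every pair counted in Eq. (8) therefore contributes at least $c/p^2$ to the left side, which proves Eq. (8).

### Resonance conditions for the driven array.

Let $V'$ be the matrix $V$ of an array whose lengths differ from those in Eq. (6) by at most $r\le s$. Suppose that this array is not exponentially stable for some $\eta>0$, $\omega\in J$ and $F\le c$.

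*Removing the damping.* The positive definite form

$$
E=\tfrac12\|\dot x+\tfrac\eta2x\|^2+\tfrac12\langle x,(\Lambda+gV')x\rangle+\tfrac{\eta^2}8\|x\|^2
$$

satisfies

$$
\dot E=-\tfrac\eta2\left(\|\dot x\|^2+\langle x,(\Lambda+gV')x\rangle\right)+F\cos(\omega t)\langle V'x,\dot x+\tfrac\eta2x\rangle .
$$

It decays exponentially if $\eta\ge CF$, so we must have $\eta\lesssim F$. The substitution $x=\mathrm e^{-\eta t/2}y$ gives an undamped equation with stiffness $H'=\Lambda+gV'-\eta^2/4$. Here $\|H'-H\|\lesssim r+F^2$ and $\operatorname{spec}H'\subset[g/2,g+5]$.

The period map of the undamped equation has spectral radius greater than one. A spectral point of maximal modulus is an approximate eigenvalue, which we write as $\mathrm e^{2\pi\mathrm i\mu/\omega}$ with $\operatorname{Im}\mu<0$. For the corresponding solutions, $\mathrm e^{-\mathrm i\mu t}y(t)$ becomes periodic after an arbitrarily small smooth correction. Its normalized Fourier coefficients satisfy

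$$
\left[H'-(\mu+n\omega)^2\right]y_n=\tfrac F2V'(y_{n-1}+y_{n+1}),\qquad\sum_n\|y_n\|^2=1, \tag{9}
$$

up to a residual that is arbitrarily small in $\ell^2$. We omit this residual, since its contribution to each estimate below tends to zero with all parameters fixed. On a ring it is exactly zero.

*Only sum resonances matter.* Put $\nu_n=\operatorname{Re}\mu+n\omega$. Pair Eq. (9) with $y_n$, sum over $n$, and take the imaginary part. This gives Krein's neutrality relation [10],

$$
\sum_n\nu_n\|y_n\|^2=0. \tag{10}
$$

Factoring the difference of squares also shows that

$$
|\lambda-(\mu+n\omega)^2|\ge|\lambda-\nu_n^2|\qquad(\lambda>0). \tag{11}
$$

If $\nu_n^2\notin[g/4,g+6]$, Eqs. (9) and (11) give $\|y_n\|\lesssim F/(1+\nu_n^2)$. These indices contribute $O(F^2)$ to the normalization and to Eq. (10). The number of remaining indices is bounded. Among them, there must therefore be $n_+$ and $n_-$ with

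$$
\nu_{n_+}>0>\nu_{n_-},\qquad\|y_{n_\pm}\|\ge c .
$$

With $k=n_+-n_-$, Eqs. (9) and (11) now imply

$$
k\omega=|\nu_{n_+}|+|\nu_{n_-}|,\qquad1\le k\le C,\qquad\operatorname{dist}(\nu_{n_\pm}^2,\operatorname{spec}H')\lesssim F. \tag{12}
$$

This step uses only that the lengths are close enough to one for the stated bounds on $\operatorname{spec}H'$ to hold.

*Sharpening the resonance widths.* Assume from now on that $F\le cs$. Let $P_n$ be the spectral projection of $H'$ onto $|\lambda-\nu_n^2|\le s$, and put

$$
Q_n=1-P_n,\qquad Y=\sup_n\|Q_ny_n\|,\qquad\rho=\min_n|\nu_n+\nu_{n+1}| .
$$

For $m=n\pm1$ we have $|\nu_n^2-\nu_m^2|\ge\omega\rho$. Equation (11) then gives

$$
\left\|[H'-(\mu+n\omega)^2]^{-1}Q_nP_m\right\|\le\frac1{\max(s,\omega\rho-s)}\lesssim\frac1{s+\rho}.
$$

Without the factor $P_m$, the norm is at most $1/s$.

Write $V'=v+U$, where $\|U\|\lesssim b$ and $\|U-W/g\|\lesssim r$. Apply $Q_n$ to Eq. (9) and split $V'y_m=vP_my_m+vQ_my_m+Uy_m$. We obtain $Y\lesssim F/(s+\rho)+FY/s+Fb/s$. Absorbing the middle term gives

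$$
Y\lesssim\frac F{s+\rho}+\frac{Fb}s. \tag{13}
$$

Thus $Y$ is small, and $\|P_ny_n\|\ge c$ for $n=n_\pm$.

We also have $\|P_ny_m\|\lesssim s/(s+\rho)$ for $m=n\pm1$. This is trivial if $\omega\rho\le2s$. Otherwise, applying $P_n$ to the $m$th equation in (9) gives the stronger bound $CF/\rho$. In addition,

$$
\|P_nUy_m\|\lesssim\|P_nWP_m\|+r+bY .
$$

Apply $P_n$ to the $n$th equation in (9), and use Eq. (13) with $b^2/s\asymp\mathcal L$. For $n=n_\pm$, this gives

$$
\operatorname{dist}(\nu_n^2,\operatorname{spec}H')\lesssim\frac{Fs}{s+\rho}+F\sum_{m=n\pm1}\|P_nWP_m\|+F^2\mathcal L+r. \tag{14}
$$

*Reduction to one cell.* Define the $p\times p$ matrices and Hilbert–Schmidt norms

$$
R_\alpha=s(H_0-\alpha^2-\mathrm is)^{-1},\qquad w(\alpha,\beta)=\|R_\alpha WR_\beta\|_{\rm HS}.
$$

By the resolvent identity, a self-adjoint change of size $O(s)$ in $H_0-\alpha^2$ multiplies $R_\alpha$, on either side, by a matrix of bounded norm. Hence, for bounded arguments, $w$ changes by at most a constant factor when they move by $O(s)$.

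If the Bloch phase is spread evenly over the bonds, every Bloch matrix of $H$ lies within $2\pi s$ of $H_0$. Moreover, $\|P_n(H-\nu_n^2-\mathrm is)\|\lesssim s$. It follows that

$$
\|P_nWP_m\|\lesssim s^2\left\|(H-\nu_n^2-\mathrm is)^{-1}W(H-\nu_m^2-\mathrm is)^{-1}\right\|\lesssim w(\nu_n,\nu_m).
$$

This holds for the infinite array and for every ring of whole cells.

Every point of $\operatorname{spec}H'$ lies within $C(r+F^2+p^{-4})$ of an eigenvalue of $H_0$. Let $\Omega,\Omega'\in\mathcal B$ be nearest to $|\nu_{n_+}|$ and $|\nu_{n_-}|$, respectively. By Eq. (12),

$$
\nu_{n_+}=\Omega+O(s),\qquad\nu_{n_-}=-\Omega'+O(s),\qquad\omega=(\Omega+\Omega')/k+O(s).
$$

Also, $\rho=|2\nu_{n_+}-l\omega|$ for an odd integer $l$ with $|l|\le C$. Therefore $k\rho=|(2k-l)\Omega-l\Omega'|+O(s)$. Define

$$
K(\alpha,\beta)=\sum_{1\le k\le C}\left[\sum_\pm w\!\left(\alpha,\alpha\pm\frac{\alpha+\beta}k\right)+\sum_{\substack{l\text{ odd}\\|l|\le C}}\frac s{s+|(2k-l)\alpha-l\beta|}\right].
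$$

Since $w$ is even in each argument, Eqs. (12) and (14) show that loss of stability requires

$$
|k\omega-\Omega-\Omega'|\lesssim F\left[K(\Omega,\Omega')+K(\Omega',\Omega)\right]+F^2\mathcal L+r+p^{-4} \tag{15}
$$

for some $\Omega,\Omega'\in\mathcal B$ and $1\le k\le C$. Both $\mathcal B$ and $K$ are determined by the error-free unit cell.

### Measure of the resonant frequencies.

The function $K$ varies by at most a constant factor on grid squares of side $s$, so

$$
\sum_{\Omega,\Omega'\in\mathcal B}K(\Omega,\Omega')\lesssim\sum_{\alpha,\beta}N_\alpha N_\beta K(\alpha,\beta)\le\|K\|\sum_\alpha N_\alpha^2 .
$$

Here $\alpha$ and $\beta$ range over a bounded part of $s\mathbb Z$, and $\|K\|$ is the operator norm of the resulting matrix. We bound the two kinds of terms in $K$ separately.

Because $l$ is odd, both $l$ and $2k-l$ are nonzero integers. Each term of the second kind thus has row and column sums $O(\mathcal L)$, and hence norm $O(\mathcal L)$.

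For the first kind, the operator $S=\sum_\alpha R_\alpha^*R_\alpha$ has bounded norm, because $\sum_\alpha s^2/[(\Omega^2-\alpha^2)^2+s^2]\lesssim1$ for $\Omega\ge c$. For fixed $\alpha$, the map $\beta\mapsto\alpha\pm(\alpha+\beta)/k$ sends boundedly many grid points into each grid interval. Therefore

$$
\sum_{\alpha,\beta}w\!\left(\alpha,\alpha\pm\frac{\alpha+\beta}k\right)^2\lesssim\operatorname{Tr}(SWSW)\lesssim\|W\|_{\rm HS}^2\lesssim pb^2\lesssim\mathcal L .
$$

Thus $\|K\|\lesssim\mathcal L$, and Eq. (8) gives

$$
\sum_{\Omega,\Omega'\in\mathcal B}K(\Omega,\Omega')\lesssim p\mathcal L^2 .
$$

Set $F_0=c\delta/(p\mathcal L^2)$ and $r_0=c\delta/p^2$. Let $\mathcal E$ be the union of the frequency intervals defined by Eq. (15) with $F=F_0$ and $r=r_0$. Its measure is at most

$$
C\left[F_0p\mathcal L^2+p^2\left(F_0^2\mathcal L+r_0+p^{-4}\right)\right]\le\delta
$$

for small $c$ and $\varepsilon$, since $p^{-2}\ll\varepsilon^2\le\delta$.

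The right side of Eq. (15) increases with $F$ and $r$. Hence, for $\omega\in J\setminus\mathcal E$, the array is exponentially stable for all $F\le F_0$, $r\le r_0$ and $\eta>0$. Substituting $p\asymp\varepsilon^{-2}\log(1/\varepsilon)$ proves Result 1.

### Limit-periodic profiles.

We use Theorem 1.6 of Damanik, Fillman and Wang [9], with constant off-diagonal entries: the limit-periodic sequences $W'$ for which $\operatorname{spec}(\Lambda+W')$ has lower box-counting dimension zero are dense, in the supremum norm, among all limit-periodic sequences.

Choose such a $W'$ close to $W$ and define the lengths by Eq. (6). The constant $v$ that fixes the mean changes by at most $\|W'-W\|/g$, so the new lengths are as close to the old ones as desired.

Along a sequence of scales $t\to0$, the spectrum can be covered by $t^{-o(1)}$ intervals of length $t$. The same is true of $\Sigma$, because the square root is Lipschitz on the spectrum. Adding covering intervals in pairs, as in ref. [8], shows that it is also true of $\Sigma+\Sigma$. Hence

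$$
\mathcal R=\bigcup_{k\ge1}\frac1k(\Sigma+\Sigma)
$$

has Hausdorff dimension zero. It is closed in $(0,\infty)$ because the union is locally finite there.

By Eq. (12) and $\eta\lesssim F$, loss of stability at small $F$ implies $\operatorname{dist}(\omega,\mathcal R)\lesssim F$, uniformly in $\eta$. Thus $a_0(\omega)>0$ for $\omega\notin\mathcal R$, which proves Result 2.

On the lattice $\mathbb Z^d$, take $1/L_{(j_1,\dots,j_d)}=v+(W'_{j_1}+\dots+W'_{j_d})/g$. The spectrum is a translate of the $d$-fold sum of $\operatorname{spec}(\Lambda+W')$, so it again has lower box-counting dimension zero. The derivation of Eq. (12) changes only in the upper bound on the spectrum, and the same conclusion follows.

### Upper bounds for general profiles.

*The pointwise bound.* We seek a real subharmonic solution of Eq. (1) of the form

$$
x=\sum_{m\text{ odd}}x_m\mathrm e^{\mathrm im\omega t/2},\qquad x_{-m}=\bar x_m .
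$$

Its coefficients must satisfy

$$
\left(H-\tfrac{m^2\omega^2}4+\tfrac{\mathrm i\eta m\omega}2\right)x_m=\tfrac F2V(x_{m-2}+x_{m+2}).
$$

Since $H\le4+2g<9\omega^2/4$, a Neumann series solves the equations with $m\ge3$ for small $F$. It gives $x_3=\frac F2G(F)Vx_1$, where $G(F)$ is uniformly bounded, continuous in $F$, and equal to its transpose. With $u=V^{1/2}x_1$, the remaining equation is

$$
T(F)u=\tfrac F2\bar u,\qquad T(F)=V^{-1/2}\left(H-\tfrac{\omega^2}4+\tfrac{\mathrm i\eta\omega}2-\tfrac{F^2}4VG(F)V\right)V^{-1/2}.
$$

We now use the argument behind the Takagi factorization [12]. Because $T=T^{\mathsf T}$, the real-linear map $u\mapsto\overline{Tu}$ is self-adjoint for the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. It anticommutes with multiplication by $\mathrm i$, so its spectrum is symmetric about zero. Hence $\sigma(F)=\inf_{\|u\|=1}\|T(F)u\|$ is an approximate eigenvalue of this map.

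Put $h=\operatorname{dist}(\omega^2/4,\operatorname{spec}H)$. The function $\sigma$ is continuous and satisfies $0\le\sigma(F)\le C(h+\eta+F^2)$. If $h+\eta$ is small, the intermediate value theorem gives an $F\le4C(h+\eta)$ with $\sigma(F)=F/2$.

At this amplitude, Eq. (1) has $4\pi/\omega$-periodic approximate solutions of unit norm and arbitrarily small residual. An exponentially stable system has a bounded response to periodic forcing, so this system is not exponentially stable. This proves Eq. (4) for small $h+\eta$. For other values, Eq. (4) holds after enlarging $C$.

*The area bound.* We integrate against the semicircle weight, as in the Killip–Simon sum rule [13]. Related trace identities for periodic matrices appear in ref. [14].

Put $A=H-2-g$, let $A_N$ be its restriction to sites $1,\dots,N$, and write $h(x)=\operatorname{dist}(x,\operatorname{spec}A)$. Take $z=x+\mathrm iy$ with $|x|\le2$ and $y>0$. Conjugating $A$ by $\mathrm e^{ch(x)j}$ changes it by at most $h(x)/2$ in norm. This gives the Combes–Thomas estimate [15]

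$$
|(A-z)^{-1}_{1N}|\le\frac2y\,\mathrm e^{-ch(x)(N-1)} .
$$

By the Schur complement formula and Cramer's rule, the left side equals $1/|\det(A_N-z-B)|$. Here $B$ is diagonal, supported on sites $1$ and $N$, and has norm at most $1/y$. Removing $B$ reduces the modulus of the determinant by a factor of at most $(1+y^{-2})^2$. Thus

$$
\log|\det(A_N-z)|\ge c\,h(x)(N-1)-C_y, \tag{16}
$$

where $C_y$ is independent of $x$ and $N$.

Let $d\mathfrak s=\sqrt{4-x^2}\,dx/2\pi$ on $[-2,2]$. Its logarithmic potential at a real point $\lambda$ equals $\lambda^2/4-1/2$ for $|\lambda|\le2$ and is smaller than this expression elsewhere. Its density is at most $1/\pi$, and $\int_{\mathbb R}\frac12\log(1+y^2/x^2)\,dx=\pi y$. Hence

$$
\int\log|\lambda-x-\mathrm iy|\,d\mathfrak s(x)\le\frac{\lambda^2}4-\frac12+y .
$$

Sum this inequality over the eigenvalues of $A_N$, using

$$
\operatorname{Tr}A_N^2=2(N-1)+g^2\sum_{j=1}^N(1/L_j-1)^2\le2N+4g^2\sum_{j=1}^N(L_j-1)^2 .
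$$

Combine the result with Eq. (16) and divide by $N$. Let $N\to\infty$ along a sequence that realizes $\Delta^2$, and then let $y\to0$. We obtain

$$
\int h(x)\,d\mathfrak s(x)\lesssim\Delta^2 .
$$

As $\omega$ ranges over $J$, the point $x=\omega^2/4-2-g$ stays in a compact subset of $(-2,2)$, where the density of $\mathfrak s$ is bounded below. Integrating Eq. (4) over $J$ therefore gives Eq. (5), which completes the proof of Result 3.

## Data availability

All results are analytical. No data or code were generated.
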